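\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Prep}{\mathrm{Prep}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\title{Amenability and Julia sets for semigroups of rational maps over Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the problem of rational maps with a common Julia set over fields of Laurent series in characteristic zero. If the Berkovich Julia sets of two maps share an open piece and are not contained in a segment, then iterates of the maps satisfy the Levin relations. No hypothesis is made on measures or on critical orbits. Consequently, every semigroup which leaves such a Julia set completely invariant is right amenable. Both conclusions fail for every Julia set contained in a segment.
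\end{abstract}

\section{Introduction}

The question of when two rational maps have the same Julia set goes back to the work of G. Julia on commuting maps \cite{Julia}. Over the complex numbers, the answer is best understood when the Julia set is replaced by the measure of maximal entropy. G. Levin and F. Przytycki proved the following theorem (see \cite{Levin}, \cite{LP} and \cite{Ye}):

\textit{Apart from power maps, Chebyshev maps and Latt\`es maps, two rational maps have the same measure of maximal entropy exactly when they have iterates $F$ and $G$ with}
$$F\circ G=F\circ F\quad\textit{and}\quad G\circ F=G\circ G.$$

These equations are called the \textit{Levin relations}. C. Cabrera and P. Makienko \cite{CM} used them to connect right amenability of a semigroup of rational maps with the existence of a common measure of maximal entropy. This connection was developed by F. Pakovich \cite{Pakovich}, and by J. Bell, K. Huang, W. Peng and T. Tucker \cite{BHPT}, who proved a Tits alternative. The Julia set is only the support of the measure, and it is harder to extract algebraic information from it. The theorems of \cite{LP}, \cite{DFG} and \cite{JiXie} which start from the Julia set need further hypotheses on the dynamics or on an invariant measure.

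The same questions arise over non-archimedean fields, where they describe degenerating families of complex maps. In residue characteristic zero, C. Gong and J. W. Yap \cite{GongYap} proved rigidity of Julia sets of polynomials. For a polynomial the Julia set determines the equilibrium measure, by potential theory. For rational maps, Z. Ji and J. W. Yap \cite{JiYap} proved rigidity under a hypothesis on the equilibrium measures. We show that over Laurent series the Julia set alone is enough.

Throughout, $L$ is a complete discretely valued field of residue characteristic zero, for instance $\C((t))$. We write $\overline L$ for its algebraic closure, $K$ for the completion of $\overline L$, and $k$ for the residue field of $K$. Let $\Pb$ be the Berkovich projective line over $K$, and let $\Rat$ be the semigroup of non-constant rational maps with coefficients in $\overline L$. A map $f\in\Rat$ of degree at least $2$ has an equilibrium measure $\mu_f$, a Julia set $J(f)\subset\Pb$, and a set of preperiodic points $\Prep(f)\subset\PP(\overline L)$. We call $J(f)$ \textit{branched} if it is not contained in a segment of the tree $\Pb$. By a theorem of C. Favre and J. Rivera-Letelier \cite{FRL2}, this happens exactly when $f$ has a repelling cycle in $\PP(K)$.

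\begin{theorem}\label{th.pair}
Let $f,g\in\Rat$ have degree at least $2$, and assume that $J(f)$ is branched. Then the following conditions are equivalent.
\begin{enumerate}
\item $J(f)=J(g)$.
\item There is an open set $U\subset\Pb$ with $J(f)\cap U=J(g)\cap U\neq\emptyset$.
\item $\Prep(f)=\Prep(g)$.
\item Some iterates of $f$ and $g$ satisfy the Levin relations.
\item $\mu_f=\mu_g$.
\end{enumerate}
\end{theorem}

For semigroups, this shows that amenability can be read from the Julia sets.

\begin{theorem}\label{th.semigroup}
Let $S<\Rat$ be generated by finitely many maps of degree at least $2$, and assume that some element of $S$ has a branched Julia set. Then the following conditions are equivalent.
\begin{enumerate}
\item All elements of $S$ have the same Julia set.
\item $S$ is right amenable.
\item $S$ contains no free subsemigroup of rank $2$.
\item There is a non-atomic probability measure $\mu$ on $\Pb$ with $R^*\mu=\deg(R)\mu$ for every $R\in S$.
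\end{enumerate}
\end{theorem}

The next theorem allows infinitely generated semigroups and M\"obius maps. It also shows that the restriction to branched Julia sets is necessary.

\begin{theorem}\label{th.symmetries}
Let $f\in\Rat$ have degree at least $2$, put $J=J(f)$, and let $S(J)$ be the semigroup of all $R\in\Rat$ with $R^{-1}(J)=J$. Then the following conditions are equivalent.
\begin{enumerate}
\item $J$ is branched.
\item Every subsemigroup of $S(J)$ is right amenable.
\item $S(J)$ contains no free subsemigroup of rank $2$.
\item Every $g\in\Rat$ of degree at least $2$ with $J(g)=J$ has $\Prep(g)=\Prep(f)$.
\end{enumerate}
\end{theorem}

All three theorems come from the following local statement.

\begin{theorem}\label{th.local}
Let $f,g\in\Rat$ have degree at least $2$, and assume that $J(f)$ is branched. Let $h:U\to U'$ be an analytic isomorphism of open discs such that
$$h(J(f)\cap U)=J(g)\cap U'\neq\emptyset.$$
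Assume that the graph of $h$ lies in an irreducible curve $C\subset\PP\times\PP$ defined over $\overline L$. Then $C$ is preperiodic under $(f^a,g^b)$ for some $a,b\geq1$.
\end{theorem}

Here is a consequence that can be stated without Berkovich spaces. Consider a holomorphic family $f_t$ of complex rational maps of degree at least $2$ over the punctured unit disc, with coefficients meromorphic at $t=0$. Its periodic points are Puiseux series in $t$. Let $\mathcal{R}(f)$ be the set of those whose multiplier tends to infinity as $t\to0$.

\begin{corollary}\label{cor.families}
Let $f_t$ and $g_t$ be two such families. If $\mathcal{R}(f)$ and $\mathcal{R}(g)$ are non-empty and have the same $t$-adic closure, then $f_t$ and $g_t$ have the same measure of maximal entropy for every $t\neq0$.
\end{corollary}

Let us state the limits of these results. The papers \cite{GongYap} and \cite{JiYap} allow coefficient fields whose valuation is not discrete. Our proof uses discreteness, and we do not know whether Theorem \ref{th.pair} holds without it. We also do not know whether a map $h$ as in Theorem \ref{th.local} is automatically algebraic. In positive residue characteristic Theorem \ref{th.pair} is false (Example \ref{ex.padic}).

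The proof of Theorem \ref{th.local} studies, at a point of $\Pb$, the set of directions which meet the Julia set. This is a subset of $\PP(k)$, and it takes over the role of the measure. When it is finite, it gives the finiteness needed to magnify $h$ near a repelling point. This magnification is Levin's method \cite{Levin}, also used in \cite{LP} and \cite{JiXie}. When it is infinite, it comes from backward orbits of a rational map over $k$. In that case we solve an arithmetic problem over $k$ and lift the solution to $K$.

The article is organized as follows. Section 2 collects the known results that we use. Section 3 treats backward orbits over the residue field. In Section 4 we show that a local symmetry of a Julia set is determined by its reduction, and we prove Theorem \ref{th.local}. The remaining statements are proved in Section 5.

\section{Preliminaries}

\subsection{Semigroup amenability}

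A semigroup $S$ is \textit{right amenable} if the bounded functions on $S$ admit a mean which is invariant under right translations. We use three facts, for which we refer to \cite{Day} and \cite{CM}.

\begin{enumerate}
\item In a right amenable semigroup any two left ideals intersect. In particular, a free semigroup of rank $2$ is not right amenable.
\item If every finitely generated subsemigroup of $S$ is right amenable, then so is $S$.
\item A finitely generated right cancellative semigroup of polynomial growth is right amenable.
\end{enumerate}

For the last fact, note that the balls $S_n$ satisfy $|S_{n+1}|/|S_n|\to1$ along a subsequence, and that right multiplication by a generator injects $S_n$ into $S_{n+1}$. Thus the averages over these balls accumulate on a right invariant mean. Semigroups of non-constant rational maps are right cancellative, because the maps are surjective.

\subsection{Equilibrium measure and Julia set}

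General references are \cite{BR}, \cite{Benedetto} and \cite{FRL1}. The points of $\PP(K)\subset\Pb$ are called \textit{classical}. Let $f$ have degree $d\geq2$, and let $\nu$ be a probability measure on $\Pb$ without classical atoms. Then $d^{-n}(f^n)^*\nu$ converges to $\mu_f$. We have $f^*\mu_f=d\mu_f$, and the support of $\mu_f$ is $J(f)$. The measure $\mu_f$ has an atom if and only if $f$ has potential good reduction, and in that case it is a Dirac mass.

Every rational map over $K$ is tame, so Theorems B and C and Corollary D of \cite{FRL2} give the following.

\begin{theorem}[Favre, Rivera-Letelier]\label{th.FRL}
Either $J(f)$ lies in a closed segment containing no classical point, or the classical repelling periodic points of $f$ form an infinite dense subset of $J(f)$.
\end{theorem}

The second case is the branched one. In that case $\mu_f$ has no atoms, and every open set $U$ meeting $J(f)$ contains infinitely many classical repelling periodic points. Moreover,
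\begin{equation}\label{eq.blow}
J(f)\subset f^n(U)\quad\text{for all large }n.
\end{equation}
Indeed, the images of a small disc around a repelling periodic point, under the iterates of the return map, increase and cover the compact set $J(f)$.

\subsection{Relations and preperiodic points}

In this subsection the ground field is any algebraically closed field of characteristic zero. Each statement involves finitely many maps, so it can be checked over $\C$. A map of degree at least $2$ is \textit{special} if it is a Latt\`es map, or is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. The multipliers of a special map are algebraic numbers. Since the absolute value of $K$ is trivial on $\Qbar$, \textit{a map in $\Rat$ with a branched Julia set is not special.}

\medskip

\noindent\textbf{Northcott property} (Moriwaki \cite{Moriwaki}). \textit{Let $f$ be a map of degree at least $2$ defined over a finitely generated field $k_0$, and let $A$ be a finite subset of $\PP(k_0)$. Then each of the sets $\Prep(f)$ and $\bigcup_{n\geq0}f^{-n}(A)$ contains only finitely many points of any given degree over $k_0$.}

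\medskip

The next theorem combines results of \cite{BD}, \cite{YZ} and \cite{LP}; see also \cite{Ye}.

\begin{theorem}\label{th.prep}
Let $f$ and $g$ have degree at least $2$. If $\Prep(f)\cap\Prep(g)$ is infinite, then $\Prep(f)=\Prep(g)$. If in addition $f$ is not special, then some iterates of $f$ and $g$ satisfy the Levin relations.
\end{theorem}

\begin{theorem}[Bell, Huang, Peng, Tucker \cite{BHPT}]\label{th.Tits}
A finitely generated semigroup of rational maps either has polynomial growth or contains a free subsemigroup of rank $2$. If $f$ and $g$ have degree at least $2$ and $\Prep(f)\neq\Prep(g)$, then $\langle f,g\rangle$ contains a free subsemigroup of rank $2$.
\end{theorem}

\begin{theorem}[Ghioca, Nguyen, Ye \cite{GNY}]\label{th.MM}
Let $f$ and $g$ have degree at least $2$. Let $C\subset\PP\times\PP$ be an irreducible curve, neither horizontal nor vertical, which contains infinitely many points of $\Prep(f)\times\Prep(g)$.
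\begin{enumerate}
\item If $f=g$, then $C$ is preperiodic under $(f,f)$.
\item If $f$ and $g$ are not special, then $C$ is preperiodic under $(f^a,g^b)$ for some $a,b\geq1$.
\end{enumerate}
\end{theorem}

For special $f$, the first part follows from the classical Manin--Mumford theorem in the square of the multiplicative group or of an elliptic curve.

We add two elementary remarks on a curve $C$ which is neither horizontal nor vertical. First, suppose that some image $(f^n,g^m)(C)$ is invariant under $(f^a,g^b)$, where $a,b\geq 1$. Then so is $(f^{aN},g^{bN})(C)$ for large $N$, and hence $C$ is preperiodic. Second, suppose that $C$ is preperiodic under $(f^a,g^b)$. Then
\begin{equation}\label{eq.prep}
(x,y)\in C\ \text{ and }\ x\in\Prep(f)\quad\Longrightarrow\quad y\in\Prep(g),
\end{equation}
because the orbit of $(x,y)$ lies on finitely many non-vertical curves and has finitely many first coordinates.

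\subsection{Discs and directions}

Let $\xi\in\Pb$ be a point of type II. The components of $\Pb\setminus\{\xi\}$ are open discs, called the \textit{directions} at $\xi$. In a coordinate in which $\xi$ is the Gauss point, they are the residue classes $B_p$ with $p\in\PP(k)$, and we identify $B_p$ with $p$. The complement of a direction at $\xi$ is a \textit{closed disc} with boundary $\xi$. The remaining directions are the \textit{inner directions} of this disc. We use the following standard facts (see \cite{BR} and \cite{Benedetto}).

\begin{enumerate}
\item A non-constant rational map $R$ induces a non-constant rational map $\alpha\in k(z)$ from the directions at $\xi$ to the directions at $R(\xi)$, its \textit{reduction} at $\xi$. We have $R(B_p)=B_{\alpha(p)}$ except for finitely many $p$, and for those $R(B_p)=\Pb$. These exceptional directions are called \textit{bad}.

\item If $D$ is a closed disc and $R(D)\neq\Pb$, then $R(D)$ is a closed disc, and $R$ maps the boundary of $D$ to the boundary of $R(D)$.

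\item An analytic map $\varphi$ of the closed unit disc onto itself reduces to a non-constant polynomial $P$, and $\varphi(B_p)=B_{P(p)}$ for all $p\in k$. Since $k$ has characteristic zero, $\varphi'$ reduces to $P'\neq0$. If $P'(p)=0$, then $B_p$ contains a critical point of $\varphi$. Otherwise $\varphi$ is an isomorphism from $B_p$ onto $B_{P(p)}$.
\end{enumerate}

The derivative of an analytic isomorphism between two residue classes reduces to a non-zero constant, its \textit{slope}. Let $\varphi$ be a composition of maps as in (1) and (3), with reduction $\alpha$. Then all but finitely many $p\in k$ are \textit{regular} for $\varphi$, which means that $\varphi$ is an isomorphism from $B_p$ onto $B_{\alpha(p)}$ with slope $\alpha'(p)$.

\section{Backward orbits over the residue field}

\begin{definition}
A \textit{backward set} of a non-constant map $F\in k(z)$ is an infinite set of the form $\bigcup_{n\geq0}F^{-n}(A)$, where $A\subset\PP(k)$ is finite.
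\end{definition}

We write $X\doteq Y$ if the sets $X$ and $Y$ differ by finitely many points. In the next two lemmas, $\Sigma_F$ and $\Sigma_G$ are backward sets of $F$ and $G$, and $\alpha,\beta\in k(z)$ are non-constant maps with
\begin{equation}\label{eq.share}
\alpha^{-1}(\Sigma_F)\doteq\beta^{-1}(\Sigma_G).
\end{equation}
Let $\Gamma$ be the curve $(\alpha,\beta)(\PP)$. For all but finitely many $(p,q)\in\Gamma$, we have $p\in\Sigma_F$ if and only if $q\in\Sigma_G$.

A M\"obius map with a backward set has infinite order. So it is conjugate either to $z+1$, or to $\kappa z$ with $\kappa$ not a root of unity.

\begin{lemma}\label{lm.mobius}
If one of $F$ and $G$ has degree one, then so has the other, and $\Gamma$ is invariant under $(F^a,G^b)$ for some $a,b\geq1$. More precisely, in the coordinates above, one of the following holds.
\begin{enumerate}
\item Both maps are translations, and $\beta$ is an affine function of $\alpha$.
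\item Both maps are multiplications, and $\alpha^i\beta^j$ is constant for some non-zero integers $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0$ be a finitely generated field over which all the data are defined, and suppose $\deg F=1$. Then $\Sigma_F\subset\PP(k_0)$, so by (\ref{eq.share}) the points of $\Sigma_G$ have bounded degree over $k_0$. The Northcott property gives $\deg G=1$.

Suppose that $F(z)=z+1$. Choose $x\in k_0$ with $x-n\in\Sigma_F$ for all $n\geq0$. For large $n$, every point $(x-n,q_n)\in\Gamma$ has $q_n\in\Sigma_G$. Each value $q_n$ occurs for a bounded number of $n$.

We first exclude $G(z)=\kappa z$. There is an absolute value on $\overline{k_0}$ with $|\kappa|\neq1$. Replacing the coordinate $z$ by $1/z$ if necessary, we have $|\kappa|<1$. Then $\Sigma_G$ has $O(\log r)$ elements of modulus at most $r$, as $r\to\infty$. If the absolute value is archimedean, then $|q_n|$ is bounded by a power of $n$. The numbers $q_n$ with $n\leq N$ then take only $O(\log N)$ values, which is impossible. If it is non-archimedean, then $x-n$ is bounded while $|q_n|\to\infty$. Let $c(p)$ be the leading coefficient in $q$ of the equation of $\Gamma$. It follows that $c(x-n)\to0$. But some finite difference of the polynomial $n\mapsto c(x-n)$ is a non-zero constant, a contradiction.

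Hence $G(z)=z+1$. Embed $\overline{k_0}$ in $\C$, and take $q_n$ on one Puiseux branch of $\Gamma$ at infinity. For large $m$, the $m$-th finite differences of the sequence $q_n$ tend to zero. They also lie in finitely many cosets of $\Z$, so they vanish for large $n$. Thus $\Gamma$ is the graph of a polynomial. By symmetry the inverse is also a polynomial, and we are in case (1).

By symmetry, it remains to consider two multiplications. Now $\Gamma$ has infinitely many points in a finitely generated subgroup of $(k^*)^2$. By a theorem of Lang \cite{Lang}, it is the closure of a coset of a subtorus. This is case (2).

In both cases $\Gamma$ is the closure of a coset of a subgroup. For suitable non-fixed points $x$ and $y$, it contains infinitely many points $(F^{-n}(x),G^{-m}(y))$. Take two of them, with exponents $(n,m)$ and $(n+a,m+b)$, where $a,b\geq1$. Then the coset is invariant under $(F^a,G^b)$.
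\end{proof}

The proof of the next lemma follows the argument of M. Baker and L. DeMarco in \cite{BD}, with backward orbits in place of preperiodic points.

\begin{lemma}\label{lm.heights}
If $F$ and $G$ have degree at least $2$, then
$$\alpha^{-1}(\Prep(F))=\beta^{-1}(\Prep(G)).$$
\end{lemma}

\begin{proof}
All the data are defined over a field $k_0$ which is either a number field, or the function field of a normal projective variety of positive dimension over $\Qbar$. Using the canonical heights over $k_0$, put
$$h_1=\frac{\hat h_F\circ\alpha}{\deg\alpha},\qquad h_2=\frac{\hat h_G\circ\beta}{\deg\beta}.$$
These heights come from semipositive adelic metrics on $\mathcal{O}(1)$ for which $\PP$ has height zero. Both tend to zero along any sequence of distinct points in the infinite set $\alpha^{-1}(\Sigma_F)\cap\beta^{-1}(\Sigma_G)$. By the equidistribution theorem (\cite{Yuan} for number fields, \cite{Gubler} for function fields), the Galois orbits of such a sequence converge at each place $v$ to the curvature measure of either metric. Hence
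\begin{equation}\label{eq.measures}
\frac{\alpha^*\mu_{F,v}}{\deg\alpha}=\frac{\beta^*\mu_{G,v}}{\deg\beta}\quad\text{for every }v.
\end{equation}
So the two metrics are proportional at each place, and $h_1-h_2$ is constant. Thus $h_1=h_2$.

Over a number field, the points of canonical height zero are the preperiodic points. The same holds over a function field for a map which is not isotrivial, by Baker's theorem \cite{Baker}. This proves the lemma unless $k_0$ is a function field and one of the maps, say $F$, is isotrivial. Note that so far we have only used that $\Gamma\cap(\Sigma_F\times\Sigma_G)$ is infinite.

In the remaining case every $\mu_{F,v}$ is a Dirac mass. By (\ref{eq.measures}), the map $G$ has potential good reduction at every place, so it is isotrivial too \cite{Baker}. After a finite extension and changes of coordinates, $F,G\in\Qbar(z)$. The set of points of canonical height zero is now $\PP(\Qbar)$ for both maps. Since $h_1=h_2$, the curve $\Gamma$ has infinitely many algebraic points. So it is defined, and can be parametrized, over $\Qbar$.

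Take $x\in\Sigma_F$ with infinite backward orbit. Choose a specialization $\PP(k)\to\PP(\Qbar)$, given by a place which is trivial on $\Qbar$, that sends $x$ to a point with infinite backward orbit. It sends $\Sigma_F$ and $\Sigma_G$ to finite unions of backward orbits, the first of which is infinite. By (\ref{eq.share}), the product of these two images has infinitely many points on $\Gamma$. The number field case now shows that, for $(p,q)\in\Gamma$, the point $p$ is preperiodic for $F$ if and only if $q$ is preperiodic for $G$.
\end{proof}

\begin{lemma}\label{lm.translation}
Let $\Sigma_F$ be a backward set, let $\alpha\in k(z)$ be non-constant, and let $\Sigma\doteq\alpha^{-1}(\Sigma_F)$. Then $\Sigma+1\neq\Sigma$.
\end{lemma}

\begin{proof}
Assume that $\Sigma+1=\Sigma$. Then $\Sigma$ contains a progression $x+\Z$, and $\alpha(x+n)\in\Sigma_F$ for all but finitely many $n\in\Z$. By the Northcott property, $\deg F=1$. We apply Lemma \ref{lm.mobius} with $G=F$ and $\beta(z)=\alpha(z+1)$.

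In case (2), the zeros and poles of $\alpha$ in $k$ form a non-empty finite set invariant under $z+1$, which is impossible. In case (1) we have $\alpha(z+1)=c\,\alpha(z)+c'$. For the same reason $\alpha$ has no pole in $k$. So $\alpha$ is a polynomial, $c=1$, and therefore $\alpha$ is affine. Hence $\Sigma_F$ contains almost all of a two-sided arithmetic progression. But after an embedding in $\C$, the set $\Sigma_F\setminus\{\infty\}$ lies in a half-strip, a contradiction.
\end{proof}

\section{Local symmetries of Julia sets}

In this section $f\in\Rat$ has degree $d\geq2$ and a branched Julia set. For a point $\xi$ of type II, let $\Sigma_f(\xi)$ be the set of directions at $\xi$ which meet $J(f)$. If $\alpha$ is the reduction of $f^n$ at $\xi$, then complete invariance of $J(f)$ gives
\begin{equation}\label{eq.directions}
\Sigma_f(\xi)=\alpha^{-1}\big(\Sigma_f(f^n(\xi))\big)\cup\{\text{bad directions of }f^n\text{ at }\xi\}.
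\end{equation}

\begin{definition}
A closed disc $D$ is \textit{small} for $f$ if $\mu_f(D)<1/(2d)$. It is \textit{split} for $f$ if at least two of its inner directions meet $J(f)$.
\end{definition}

Since $\mu_f(f(D))\leq d\,\mu_f(D)$, the image of a small disc is a closed disc of mass less than $1/2$. A closed disc of mass less than $1/2$ is determined by its boundary.

Let $L'$ be a finite extension of $L$. A point of type II is \textit{$L'$-rational} if it is the image of the Gauss point under an element of $\mathrm{PGL}_2(L')$. Equivalently, three of its directions meet $\PP(L')$, and then infinitely many do. This description shows that non-constant maps in $L'(z)$ send $L'$-rational points to $L'$-rational points. Every point of type II is $L'$-rational for some $L'$.

The following lemma is where discreteness of the valuation enters. It is used in a similar way in the study of wandering domains (see \cite{Benedetto} and \cite{Trucco}).

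\begin{lemma}\label{lm.lattice}
For $0<\varepsilon<1$, there are only finitely many $L'$-rational points all of whose directions have $\mu_f$-mass at most $1-\varepsilon$.
\end{lemma}

\begin{proof}
As $\mu_f$ has no atoms, the compact space $\Pb$ is covered by finitely many open sets $W$ of mass less than $\varepsilon$, each of which is the complement of finitely many disjoint closed discs. Let $T$ be the finite tree spanned by the boundaries of the discs removed from one such $W$. If $\xi\in W\setminus T$, then a single direction at $\xi$ contains all these discs, so it has mass greater than $1-\varepsilon$. Hence the points of $W$ under consideration lie on $T$. The tree $T$ has finite hyperbolic length. Distinct $L'$-rational points are at distance at least $-\log|\pi|$, where $\pi$ is a uniformizer of $L'$. So $T$ contains finitely many of them.
\end{proof}

\begin{proposition}\label{pr.infinite}
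Assume that $\Sigma_f(\xi)$ is infinite. Then $\xi$ is preperiodic. If $v=f^n(\xi)$ is fixed by an iterate $F$ of $f$, then $\Sigma_f(v)$ is a backward set of the reduction $\overline F$ of $F$ at $v$.
\end{proposition}

\begin{proof}
Put $\xi_n=f^n(\xi)$. These points are all $L'$-rational for one field $L'$, and all the sets $\Sigma_f(\xi_n)$ are infinite by (\ref{eq.directions}). Suppose that the orbit is infinite. By Lemma \ref{lm.lattice} with $\varepsilon=1/(2d)$, for large $n$ the point $\xi_n$ bounds a small disc $D_n$. The disc $f(D_n)$ has boundary $\xi_{n+1}$ and mass less than $1/2$, so $f(D_n)=D_{n+1}$. Since $D_n$ contains a direction which meets $J(f)$, this contradicts (\ref{eq.blow}).

Let $A$ be the finite set of bad directions of $F$ at $v$. By (\ref{eq.directions}), the set $\Sigma_f(v)$ contains $\bigcup_{j\geq 0}\overline F^{-j}(A)$. If $p$ is not in this union, then every $F^j(B_p)$ is a single direction at $v$, and so does not contain $J(f)$. By (\ref{eq.blow}), $B_p$ does not meet $J(f)$.
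\end{proof}

We can now show that a local symmetry is determined by its source, its target and its slope. This replaces Levin's theorem \cite{Levin} that the symmetries of a complex Julia set are isolated.

\begin{proposition}\label{pr.rigid}
Let $B$ be an open disc meeting $J(f)$. Let $\theta$ be an analytic automorphism of $B$ with slope $1$, such that $\theta(J(f)\cap B)=J(f)\cap B$. Then $\theta$ is the identity.
\end{proposition}

\begin{proof}
Take $B=\{|z|<1\}$ and write $\theta(z)=z+u(z)$. Then $u(z)=\sum a_nz^n$, where $|a_0|<1$, $|a_1|<1$ and $|a_n|\leq1$ for all $n$. Suppose that $u\neq0$. It has finitely many zeros in each smaller disc, so there is a classical point $z_0\in J(f)\cap B$ with $r=|u(z_0)|>0$. Note that $r<1$. On the closed disc $D=\{|z-z_0|\leq r\}$ we have
$$|u(z)-u(z_0)|\leq\max\{|a_1|,|z_0|,r\}\cdot r<r.$$
Thus $\theta$ maps $D$ onto itself, and its reduction in the coordinate $(z-z_0)/u(z_0)$ is the translation by $1$.

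Let $\xi$ be the boundary of $D$. The set $\Sigma_f(\xi)$ contains $0$ and is invariant under this translation, so it is infinite. By Proposition \ref{pr.infinite} and (\ref{eq.directions}), it agrees up to a finite set with the preimage of a backward set under a rational map. This contradicts Lemma \ref{lm.translation}.
\end{proof}

The next lemma controls the passage of a disc near a critical point.

\begin{lemma}\label{lm.split}
There are only finitely many small split discs $D$ such that $f(D)$ is not split.
\end{lemma}

\begin{proof}
Let $P$ be the reduction of $f:D\to f(D)$, and let $\delta$ be its degree. If $f(D)$ is not split, then the inner directions of $D$ which meet $J(f)$ form a single fiber of $P$. This fiber has at least two points, so it accounts for at most $\delta-2$ of the $\delta-1$ zeros of $P'$. Hence some critical point $c$ of $f$ lies in an inner direction $B$ of $D$ which does not meet $J(f)$.

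Let $H$ be the convex hull of $J(f)$ in the tree $\Pb$. It is contained in $\Pb\setminus B$, and it contains the boundary $\xi$ of $D$ because $D$ is split. So $\xi$ is the first point of $H$ on any segment from $c$ to $H$. Thus $\xi$, and with it $D$, is determined by $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.local}]
The set $J(g)$ contains classical points, so it is branched, and the results above also apply to $g$.

Choose a classical repelling periodic point $x\in U$ of $f$ over which the first projection of $C$ is \'etale. Let $s$ be its period, and let $\sigma$ be the branch of $f^{-s}$ fixing $x$. After changes of coordinates over $\overline L$, we may replace $U$ by a smaller disc around $x$ such that $U$ and $h(U)$ avoid $\infty$, and $\sigma$ is an injective contraction of $U$ into itself. Let $D\subset U$ be the smallest closed disc in $U$ containing two chosen classical points of $J(f)\cap U$. It is split for $f$. Let $\xi$ be its boundary. We consider two cases.

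\medskip

\textbf{Case 1: the set $\Sigma_f(\xi)$ is finite.} Let $L'$ be a finite extension of $L$ over which $f$, $g$, $C$, $x$ and $h(x)$ are defined, and such that $D$ has a center in $L'$ and radius in $|L'^*|$. By the implicit function theorem, the Taylor series of $\sigma$ and $h$ at $x$ have coefficients in $L'$. Therefore the closed discs $E_n=h(\sigma^n(D))$ have $L'$-rational boundaries. They are split for $g$. They converge to $h(x)$, so $\mu_g(E_n)\to0$.

For large $n$, apply $g$ repeatedly to $E_n$, for as long as the current disc is small and has a split image. By (\ref{eq.blow}) this process stops, say after $m_n$ steps. The disc $g^{m_n}(E_n)$ is split, has mass less than $1/2$, and has an $L'$-rational boundary. Either it is one of the discs of Lemma \ref{lm.split}, or its mass is at least $1/(2\deg g)$, and then its boundary is one of the points of Lemma \ref{lm.lattice}. So there are finitely many possibilities for it. Passing to a subsequence, we obtain analytic maps
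$$\varphi_n=g^{m_n}\circ h\circ\sigma^n:D\longrightarrow E$$
onto a fixed split disc $E$, with $\varphi_n^{-1}(J(g))=J(f)\cap D$. Since $\mu_g(E)>0$, we have $m_n\to\infty$.

Let $\Sigma_D,\Sigma_E\subset k$ be the sets of inner directions of $D$ and $E$ which meet the respective Julia sets. The reduction $P_n$ of $\varphi_n$ is a polynomial with $P_n^{-1}(\Sigma_E)=\Sigma_D$. Fix two points $q_1\neq q_2$ of $\Sigma_E$. If $\delta=\deg P_n$, then the fibers over $q_1$ and $q_2$ together contain at least $\delta+1$ points, because $P_n'$ has $\delta-1$ zeros. So $\delta<\#\Sigma_D$. There are finitely many possibilities for the divisors of $P_n-q_1$ and $P_n-q_2$, and these two divisors determine $P_n$. Passing to a further subsequence, we may assume that $P_n=P$ does not depend on $n$.

The two fibers have total multiplicity $2\delta$ and at least $\delta+1$ points. Hence they contain a point $p$ with $P'(p)\neq0$. The maps $\varphi_n$ are isomorphisms from $B_p$ onto $B_{P(p)}$, all with the same slope, and $B_p$ meets $J(f)$. By Proposition \ref{pr.rigid}, they coincide on $B_p$.

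The graph of $\varphi_n$ lies in the irreducible curve $(f^{sn},g^{m_n})(C)$. So this curve is the same for all $n$ in the subsequence. Taking $n<n'$ with $m_n<m_{n'}$, we see that it is invariant under $(f^{s(n'-n)},g^{m_{n'}-m_n})$. This proves the theorem in Case 1.

\medskip

\textbf{Case 2: the set $\Sigma_f(\xi)$ is infinite.} Then $\Sigma_g(h(\xi))$ is infinite too. By Proposition \ref{pr.infinite}, there are $n$ and $m$ such that $v=f^n(\xi)$ is fixed by an iterate $F$ of $f$, and $w=g^m(h(\xi))$ is fixed by an iterate $G$ of $g$. Let $\overline F$ and $\overline G$ be the reductions at $v$ and $w$. Put
$$\varphi=f^n,\qquad\psi=g^m\circ h,\qquad C'=(f^n,g^m)(C).$$
Thus $(\varphi,\psi)$ maps $D$ into $C'$, and it is enough to prove the theorem for $C'$. Let $\alpha$ and $\beta$ be the reductions of $\varphi$ and $\psi$ at $\xi$. The sets $\Sigma_f(v)$ and $\Sigma_g(w)$ are backward sets of $\overline F$ and $\overline G$, and by (\ref{eq.directions})
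$$\alpha^{-1}(\Sigma_f(v))\doteq\Sigma_f(\xi)\doteq\beta^{-1}(\Sigma_g(w)).$$
So the results of Section 3 apply.

\smallskip

\textit{Suppose first that $\overline F$ or $\overline G$ has degree one.} By Lemma \ref{lm.mobius}, there are $a,b\geq1$ such that $(\alpha,\beta)$ and $(\overline F^a\circ\alpha,\overline G^b\circ\beta)$ parametrize the same curve $\Gamma$. Choose a smooth point $(z_1,z_2)\in\Gamma$ with $z_1\in\Sigma_f(v)$, and preimages $p$ and $p'$ of it under the two parametrizations. As $\Sigma_f(v)$ is infinite, we may assume that $p$ is regular for $\varphi$ and $\psi$, and that $p'$ is regular for $F^a\circ\varphi$ and $G^b\circ\psi$. Consider the maps
$$\psi\circ(\varphi|_{B_p})^{-1}\quad\text{and}\quad G^b\circ\psi\circ\big((F^a\circ\varphi)|_{B_{p'}}\big)^{-1}.$$
Both are isomorphisms from the direction $z_1$ at $v$ onto the direction $z_2$ at $w$, and both carry $J(f)$ onto $J(g)$ there. By the chain rule, the slope of each is the slope of the tangent line to $\Gamma$ at $(z_1,z_2)$. So they coincide, by Proposition \ref{pr.rigid}. Their graphs lie in $C'$ and in $(F^a,G^b)(C')$. Hence $C'$ is invariant under $(F^a,G^b)$.

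\smallskip

\textit{Suppose now that both degrees are at least $2$.} Here $\overline F$ and $\overline G$ may be special, and the curve $(\alpha,\beta)(\PP)$ need not be preperiodic. Instead we transport the iterates of $G$ to the dynamical plane of $F$. For $j\geq1$, let
$$W_j=\{(y,y'):\ (y,z)\in C'\text{ and }(y',G^j(z))\in C'\text{ for some }z\}.$$
This is an algebraic subset of $\PP\times\PP$ with finite projections. We claim that it contains an irreducible curve $T_j$ which is preperiodic under $(F,F)$.

Let $Y$ be an irreducible component of the curve $\overline G^j(\beta(p))=\beta(q)$ over $k$, and put
$$Z_i=(\overline F^i\circ\alpha,\overline F^i\circ\alpha)(Y),\qquad i\geq0.$$
If $(p,q)\in Y$ and $\alpha(p)$ is preperiodic for $\overline F$, then so is $\alpha(q)$, by two applications of Lemma \ref{lm.heights}. By the first part of Theorem \ref{th.MM}, the curve $Z_0$ is preperiodic under $(\overline F,\overline F)$. So there is a curve $Z$ with $Z_i=Z$ for infinitely many $i$. Let $I$ be a finite set of such indices, with more elements than $W_j$ has irreducible components.

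Choose a smooth point $(z_1,z_2)\in Z$ with $z_1\in\Sigma_f(v)$. For each $i\in I$, choose $(p_i,q_i)\in Y$ which is sent to this point by $(\overline F^i\circ\alpha,\overline F^i\circ\alpha)$. Avoiding finitely many choices of $z_1$, we may assume that $p_i$ and $q_i$ are regular for $\varphi$, $\psi$, $F^i\circ\varphi$ and $G^j\circ\psi$. Define
$$\tau_i=(\psi|_{B_{q_i}})^{-1}\circ G^j\circ\psi:B_{p_i}\to B_{q_i},\qquad
\theta_i=F^i\circ\varphi\circ\tau_i\circ\big((F^i\circ\varphi)|_{B_{p_i}}\big)^{-1}.$$
Each $\theta_i$ is an isomorphism between the directions $z_1$ and $z_2$ at $v$ which preserves $J(f)$. By the chain rule, its slope is the slope of the tangent line to $Z$ at $(z_1,z_2)$. By Proposition \ref{pr.rigid}, the maps $\theta_i$ with $i\in I$ coincide.

The image of $B_{p_i}$ under $(\varphi,\varphi\circ\tau_i)$ lies in $W_j$. By the identity principle it lies in one irreducible curve $T^{(i)}\subset W_j$. The graph of $\theta_i$ then lies in $(F^i,F^i)(T^{(i)})$. There are $i<i'$ in $I$ with $T^{(i)}=T^{(i')}$, and we call this curve $T_j$. Then $(F^i,F^i)(T_j)=(F^{i'},F^{i'})(T_j)$, which proves the claim.

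Now fix $y\in\Prep(f)$. For each $j$ take a point $(y,y_j')\in T_j$. By (\ref{eq.prep}) we have $y_j'\in\Prep(f)$. The fiber of $C'$ over $y$ is finite. So there is a point $(y,z)\in C'$ such that $(y_j',G^j(z))\in C'$ for infinitely many $j$. For these $j$, the points $y_j'$ have bounded degree over a finitely generated field of definition of $f$, $g$, $C'$ and $z$. By the Northcott property they take finitely many values, and hence so do the points $G^j(z)$. Thus $z\in\Prep(g)$.

We have shown that $C'$ contains infinitely many points of $\Prep(f)\times\Prep(g)$. Since $f$ and $g$ are not special, the second part of Theorem \ref{th.MM} finishes the proof.
\end{proof}

\section{Right amenability}

\begin{proof}[Proof of Theorem \ref{th.pair}]
Clearly (1) implies (2). Assume (2). The set $U$ contains an open disc around a classical point of $J(f)$, and we apply Theorem \ref{th.local} to the identity map of this disc. By (\ref{eq.prep}), $\Prep(f)\subset\Prep(g)$, and Theorem \ref{th.prep} gives (3). Since $f$ is not special, Theorem \ref{th.prep} also shows that (3) implies (4).

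If iterates $F$ and $G$ satisfy the Levin relations, then $F\circ G^n=F^{n+1}$ for all $n$. Pull back the Dirac mass at the Gauss point by both sides, normalize, and let $n\to\infty$. This gives $\mu_g=\mu_f$, so (4) implies (5). Finally, (5) implies (1) by taking supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.symmetries}]
Assume (1). Then (4) is part of Theorem \ref{th.pair}. To prove (3), let $R\in S(J)$. The map $R$ is injective on a disc around a non-critical classical point of $J$. Theorem \ref{th.local}, with $g=f$ and $h=R$, together with (\ref{eq.prep}), gives $R(\Prep(f))\subset\Prep(f)$. By the Northcott property, every point of $\Prep(f)$ has a finite orbit under $R$. If $R$ is a M\"obius map, it therefore has finite order. If $\deg R\geq2$, then $\Prep(R)=\Prep(f)$ by Theorem \ref{th.prep}, and $J(R)=J$ by Theorem \ref{th.pair}. So any two elements of $S(J)$ of infinite order have iterates satisfying the Levin relations, and (3) follows.

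If (3) holds, then by Theorem \ref{th.Tits} every finitely generated subsemigroup of $S(J)$ has polynomial growth. The facts in Section 2.1 give (2).

It remains to show that (2), (3) and (4) all fail when $J$ is not branched. By Theorem \ref{th.FRL}, the set $J$ then lies in a closed segment without classical points. The radii of the points of this segment are bounded below. So the translation $\tau(z)=z+c$ fixes $J$ pointwise whenever $c\in L$ is non-zero and small enough. The map $g=\tau\circ f\circ\tau^{-1}$ has Julia set $J$, and $\Prep(g)=\tau(\Prep(f))$. By the Northcott property, $\Prep(f)$ contains no infinite arithmetic progression. Hence $\Prep(g)\neq\Prep(f)$. By Theorem \ref{th.Tits}, the semigroup $\langle f,g\rangle<S(J)$ contains a free subsemigroup of rank $2$, which is not right amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.semigroup}]
By Theorem \ref{th.symmetries}, (1) implies (2) and (3). A measure as in (4) equals $\mu_R$ for every $R\in S$, so (4) implies (1).

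Assume (2) or (3), and let $f,g\in S$. We claim that for every $n$ there are $A_n,B_n\in S\cup\{\mathrm{id}\}$ with
\begin{equation}\label{eq.ideals}
A_n\circ f^n=B_n\circ g^n.
\end{equation}
Under (2), this holds because left ideals intersect. Under (3), two distinct words in $f^n$ and $g^n$ define the same map. Cancel their longest common right factor. Neither remaining word is empty, by comparison of degrees, and we obtain (\ref{eq.ideals}).

We conclude by a contraction argument like the one used for canonical heights in \cite{BHPT}. Let $\nu$ be the Dirac mass at the Gauss point. For $R\in S$ we can write $R^*\nu/\deg R=\nu+\Delta u_R$ with $u_R$ continuous, and for a composition we may take
$$u_{R\circ Q}=u_Q+\frac{u_R\circ Q}{\deg Q}.$$
If $|u_R|\leq M$ for the generators, then this choice gives $|u_R|\leq2M$ on all of $S$. Therefore the normalized pullbacks of $\nu$ by $A_n\circ f^n$ and by $f^n$ differ by the Laplacian of a function which tends uniformly to zero. So the former converge to $\mu_f$. In the same way, the normalized pullbacks by $B_n\circ g^n$ converge to $\mu_g$. By (\ref{eq.ideals}), $\mu_f=\mu_g$. This common measure has no atoms, because some element of $S$ has a branched Julia set. Thus (4) holds.
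\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.families}]
The families define maps $f$ and $g$ over $L=\C((t))$, whose sets of classical repelling periodic points are $\mathcal{R}(f)$ and $\mathcal{R}(g)$. By Theorem \ref{th.FRL}, the Julia sets of $f$ and $g$ are branched and equal. By Theorem \ref{th.pair}, some iterates satisfy the Levin relations. These are identities between meromorphic functions of $t$, so they hold for every $t\neq0$. As in the proof of Theorem \ref{th.pair}, they imply that the measures of maximal entropy of $f_t$ and $g_t$ are equal.
\end{proof}

\begin{example}\label{ex.padic}
Over $\Q_p$, the polynomial $f(z)=(z^p-z)/p$ has Julia set $\Z_p$ (see \cite{Benedetto}). This set is branched and invariant under $\tau(z)=z+1$. As in the proof of Theorem \ref{th.symmetries}, the maps $f$ and $\tau\circ f\circ\tau^{-1}$ have the same Julia set and different preperiodic points, and the semigroup they generate contains a free subsemigroup of rank $2$. So the hypothesis on the residue characteristic cannot be dropped.
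\end{example}

\end{document}
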